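# The label-consistent EM algorithm for varying-coefficient mixtures of experts: convergence, limit distribution and simultaneous confidence bands

Claude

*Autonomous unpublished manuscript*

## Abstract

Varying-coefficient mixtures of experts are fitted by a label-consistent EM algorithm, but the available limit theorem describes a local maximizer of a kernel-weighted likelihood. We show that these two estimators differ at first order, and we develop the theory for the one that is computed. With the Epanechnikov kernel, the algorithm converges geometrically from a computable starting value, uniformly over the closed index interval. This holds for any number of experts and any amount of overlap that leaves the model identifiable with nonsingular information. The limit is asymptotically normal. Its bias is the classical bias multiplied by $\mathcal I^{-1}\mathcal J$, where $\mathcal I$ and $\mathcal J$ are the observed-data and complete-data information matrices. Its variance is that of a geometric mixture of convolution powers of the kernel, and never equals the classical variance. One Newton step restores the classical law, which we extend to the global maximizer and to the boundary. We also construct simultaneous confidence bands with asymptotically exact coverage.

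## 1. Introduction

In a developing tissue, the association between two genes may change because regulation changes within a cell type or because the mixture of cell types changes. Zhao, Greenwood and Zhang (2026) proposed the varying-coefficient mixture-of-experts (VCMoE) model to tell these explanations apart. Their inference rests on their Theorem 1. For two experts, it states that some consistent local maximizer $\hat\theta(u)$ of the local likelihood satisfies

$$
\sqrt{nh}\Big\{\hat\theta(u)-\theta(u)-\tfrac{h^2}{2}v_2\theta''(u)-o_p(h^2)\Big\}\xrightarrow{D}\mathcal N\big(0,\ \tau f^{-1}(u)\mathcal I^{-1}(u)\big). \tag{1}
$$

Here $f$ is the density of the index, $v_2=\int t^2K(t)dt$ and $\tau=\int K^2$.

Separate maximizations at different index values need not label the experts consistently. The model is therefore fitted by an EM algorithm in which all index values share one E-step. The question we study is whether this algorithm converges, and whether (1) describes its output.

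The algorithm goes back to Huang and Yao (2012) and Huang, Li and Wang (2013). They proved normality for local likelihood estimators and an asymptotic ascent property for the algorithm. Huang, Yao, Wang and Chen (2018) treated mixtures of varying-coefficient models, and the algorithm remains in use as a means of maximizing the local likelihood (Skhosana and Yao, 2026). An ascent property neither identifies a limit nor gives its distribution. We know of no earlier result that does so for this algorithm.

Several related ideas enter our analysis. The missing information governs the speed of ordinary EM (Dempster, Laird and Rubin, 1977; Louis, 1982), and contraction arguments turn this into statistical guarantees in parametric models (Balakrishnan, Wainwright and Yu, 2017). Inserting a smoothing step into EM changes its fixed point (Silverman, Jones, Wilson and Nychka, 1990). Kernel estimators that solve integral equations of the second kind appear in Linton and Mammen (2005). The additional difficulty here is that the local linear smoother has negative weights near the boundary, and the algorithm applies it repeatedly.

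We make four contributions.

1. We prove geometric convergence and a uniform linear expansion on the whole index interval, for any number of experts (Theorem 1).
2. We find the limit distribution of the output and show that it always differs from (1) (Theorem 2 and Corollary 1). At interior points we also cover other kernels (Theorem 4).
3. We strengthen (1) itself. It holds for the global maximizer with any number of experts, it comes with an expansion that is uniform up to the boundary, and it is attained by one Newton step from the EM output (Theorem 3).
4. We give simultaneous confidence bands for the EM output (Theorem 5).

Section 2 describes the model, Section 3 the estimators and their asymptotic properties, and Section 4 the bands. Section 5 discusses limitations. The conditions and all proofs are in the Supplementary Material that follows it.

## 2. Varying-coefficient Mixture of Experts Model

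We observe independent copies $(U_i,O_i)$ of $(U,O)$, where $U\in[0,1]$ and $O=(\boldsymbol x,\boldsymbol z,Y)$. The vector $\boldsymbol x$ includes an intercept. There are $C\ge2$ experts, with softmax gates $\pi_c\propto\exp(\boldsymbol x^\top\beta_c)$ and $\beta_C=0$. Collect all $\beta_c,\alpha_c,\delta_c$ in $\vartheta\in\Theta\subset\mathbb R^p$ and put

$$
\ell_c(\vartheta;O)=\log\pi_c+\log\phi\{Y\mid w(\boldsymbol z^\top\alpha_c),\delta_c\},\qquad \ell=\log\sum_ce^{\ell_c},\qquad\gamma_c=e^{\ell_c-\ell}.
$$

Given $U=u$ and the covariates, $Y$ has log-density $\ell(\theta(u);O)$. Permuting the experts acts on $\vartheta$ by a linear map, which we call a relabelling.

With all terms evaluated at $(\theta(U_i),O_i)$, define

$$
s_i=\nabla\ell,\qquad J_i=-\sum_c\gamma_c\nabla^2\ell_c,\qquad M_i=\sum_c\gamma_c(\nabla\ell_c-s_i)(\nabla\ell_c-s_i)^\top .
$$

The observed-data and complete-data information matrices are $\mathcal I(u)=E(s_is_i^\top\mid U_i=u)$ and $\mathcal J(u)=E(J_i\mid U_i=u)$. They satisfy $E(M_i\mid U_i=u)=\mathcal J(u)-\mathcal I(u)$ (Louis, 1982). The fraction of missing information is

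$$
R(u)=\mathrm{Id}-\mathcal J^{-1}(u)\mathcal I(u).
$$

When $\mathcal I$ is positive definite, the eigenvalues of $R(u)$ lie in $[0,1)$. We write $\bar\rho<1$ for their maximum over $u$. The matrix $R(u)$ is never zero, because the diagonal entry of $M_i$ for the intercept of $\beta_1$ is $\gamma_1(1-\gamma_1)>0$.

## 3. Estimation

### 3.1 Local estimator

Let $K_h=K(\cdot/h)/h$ and $t_i=(U_i-u)/h$. Let $\mathcal T_u=\{t\in[-1,1]:u+ht\in[0,1]\}$. For $\mathbf a=(a_0,a_1)\in\mathbb R^{2p}$, write $\mathbf a(t)=a_0+a_1t$ and $\Theta_u=\{\mathbf a:\mathbf a(\mathcal T_u)\subset\Theta\}$. The local log-likelihood is

$$
\ell_{n,u}(\mathbf a)=\frac1n\sum_iK_h(U_i-u)\,\ell(\mathbf a(t_i);O_i),\qquad\mathbf a\in\Theta_u .
$$

### 3.2 Label-consistent EM algorithm

Put $Q(\vartheta\mid\vartheta';O)=\sum_c\gamma_c(\vartheta';O)\ell_c(\vartheta;O)$, and let $g:[0,1]\to\Theta$ be the current curve.

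**E-step.** Compute the memberships $\gamma_c(g(U_i);O_i)$. They do not depend on $u$.

**M-step.** For each $u$, maximize over $\Theta_u$ the function

$$
Q_u(\mathbf a\mid g)=\frac1n\sum_iK_h(U_i-u)\,Q(\mathbf a(t_i)\mid g(U_i);O_i).
$$

Let $\mathcal Mg(u)$ be the intercept $a_0$ of a maximizer. The iterates are $\theta^{m+1}=\mathcal M\theta^m$.

In practice the M-step is solved on a grid and interpolated linearly. Section S7 shows that Theorems 1, 2 and 5 are unaffected, apart from the size of a remainder, when the mesh is $o(h/\log n)$.

### 3.3 Asymptotic properties

We work under conditions (A1)–(A5) of Section S1. They require smoothness, identifiability, nonsingular information, a moment bound indexed by some $q>2$, and

$$
h\to0,\qquad n^{1-2/q}h/\log n\to\infty .
$$

They impose no bound on $\bar\rho$. Write $\|\cdot\|$ for the supremum norm on $[0,1]$ and for the induced operator norm. Set

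$$
\lambda_n=\{\log n/(nh)\}^{1/2},\qquad r_n=h^2+\lambda_n,\qquad\omega_n=h+\lambda_n,\qquad\Lambda=f\mathcal I .
$$

Let $\mathsf p(t)=(1,t)^\top$ and $N_u=\int_{\mathcal T_u}K\mathsf p\mathsf p^\top$. The local linear smoother is

$$
Sg(u)=\int_0^1W(u,v)g(v)\,dv,\qquad W(u,v)=(1,0)N_u^{-1}\,\mathsf p\Big(\frac{v-u}h\Big)K_h(v-u).
$$

Let $W_k$ be the kernel of $S^k$. The algorithm turns out to smooth with the matrix-valued kernel

$$
\mathcal K(u,v)=\{\mathrm{Id}-R(u)\}\sum_{k\ge0}R(u)^k\,W_{k+1}(u,v). \tag{2}
$$

The reason is that each iteration smooths the data once and smooths the imputed part of the data again.

**Theorem 1.** *Assume (A1)–(A5), let $K(t)=\frac34(1-t^2)_+$, and fix $\kappa\in(\bar\rho,1)$. There are constants $\eta,B>0$ such that the following hold with probability tending to one.*

*(a) The map $\mathcal M$ has exactly one fixed point $\tilde\theta$ in the ball $\{\|g-\theta\|\le\eta\}$, and $\|\tilde\theta-\theta\|\le Br_n$.*

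*(b) For every $\theta^0$ in this ball and every $m$, $\|\theta^m-\tilde\theta\|\le B\kappa^m$.*

*(c) Uniformly in $u\in[0,1]$,*

$$
\Big|\tilde\theta(u)-\int_0^1\mathcal K(u,v)\theta(v)\,dv-\frac1n\sum_i\mathcal K(u,U_i)\Lambda^{-1}(u)s_i\Big|\le Br_n\omega_n . \tag{3}
$$

By (b), $O(\log n)$ iterations make the numerical error smaller than the remainder in (3). To state the limit law, define

$$
D_h(u)=\int_0^1\mathcal K(u,v)\frac{(v-u)^2}{h^2}\,dv,\qquad V_h(u)=h\int_0^1\mathcal K(u,v)\Lambda^{-1}(u)\mathcal K(u,v)^\top dv .
$$

The matrix $\mathcal IR$ is symmetric. Hence $R(u)$ has eigenpairs $(\rho_j,\mathbf e_j)$ with $\mathbf e_j^\top\mathcal I(u)\mathbf e_k=1\{j=k\}$. With $K^{*k}$ denoting convolution powers, let

$$
K_\rho=(1-\rho)\sum_{k\ge0}\rho^kK^{*(k+1)},\qquad\tau(\rho)=\int K_\rho^2 .
$$

**Theorem 2.** *Under the assumptions of Theorem 1, the eigenvalues of $V_h(u)$ are bounded away from $0$ and $\infty$, uniformly in $u$. For every sequence $u_n\in[0,1]$,*

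$$
\sqrt{nh}\,V_h^{-1/2}(u_n)\Big\{\tilde\theta(u_n)-\theta(u_n)-\tfrac{h^2}2D_h(u_n)\theta''(u_n)-o_p(h^2)\Big\}\xrightarrow{D}\mathcal N(0,\mathrm{Id}). \tag{4}
$$

*In particular, for fixed $u\in(0,1)$,*

$$
\sqrt{nh}\Big\{\tilde\theta(u)-\theta(u)-\tfrac{h^2}2v_2\,\mathcal I^{-1}(u)\mathcal J(u)\,\theta''(u)-o_p(h^2)\Big\}\xrightarrow{D}\mathcal N(0,V(u)), \tag{5}
$$

*where $V(u)=f^{-1}(u)\sum_j\tau(\rho_j)\mathbf e_j\mathbf e_j^\top$.*

**Corollary 1.** *The function $\tau(\rho)$ decreases strictly from $\tau(0)=\tau$ to $0$ as $\rho\uparrow1$. Consequently $\tau f^{-1}(u)\mathcal I^{-1}(u)-V(u)$ is positive semidefinite and nonzero at every $u\in(0,1)$. The limit of the algorithm therefore never has the law (1).*

Along $\mathbf e_j$, the bias in (1) is multiplied by $1/(1-\rho_j)$. If 90% of the information in some direction is missing, the bias in that direction is ten times its nominal value.

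The factor $\mathcal I^{-1}\mathcal J$ also mixes coordinates. The matrix $\mathcal J$ is block diagonal, with one block for the gate and one for each expert. The bias of the expert coefficients thus contains the term $\frac{h^2}2v_2(\mathcal I^{-1})_{\alpha\beta}\mathcal J_{\beta\beta}\beta''(u)$. At bandwidths of order $n^{-1/5}$, curvature in the gate can bias a constant expert coefficient by an amount comparable to its standard error. This is the confounding that the model is meant to remove.

The next theorem strengthens (1) and shows how to attain it. Uniform expansions for local polynomial M-estimators were studied by Kong, Linton and Xia (2010), and one-step local estimators by Fan and Chen (1999).

**Theorem 3.** *Assume (A1)–(A5). The following hold with probability tending to one.*

*(a) For all $u\in[0,1]$ simultaneously, the global maximizers of $\ell_{n,u}$ are the $C!$ relabellings of a single point. The intercept $\hat\theta(u)$ of this point satisfies (3) with $\mathcal K$ replaced by $W\,\mathrm{Id}$. Hence $\hat\theta$ satisfies (4) with the same replacement, and satisfies (1) at interior points.*

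*(b) Let $K$ be the Epanechnikov kernel. Take one Newton step on $\ell_{n,u}$ from the maximizer of $Q_u(\cdot\mid\tilde\theta)$, and call the resulting intercept $\hat\theta^{N}(u)$. Then $\|\hat\theta^{N}-\hat\theta\|\le Br_n^2$, so $\hat\theta^N$ has the same expansion and limit law as $\hat\theta$.*

*(c) With pilot bandwidth $h_0=1/\log n$, maximize the local likelihood at $u=0,h_0,2h_0,\dots$. Relabel each intercept to be nearest to the previous one, and let $\theta^0$ be the resulting step function. Then $\theta^0$ lies in the ball of Theorem 1 around a relabelling of $\theta$.*

The Epanechnikov kernel, which Zhao et al. (2026) use, is needed only to control the boundary.

**Theorem 4.** *Assume (A1)–(A5), with any kernel allowed there. Let $m_n/\log n\to\infty$ and $m_nh\to0$. There is $\eta>0$ such that, if $P(\|\theta^0-\theta\|\le\eta)\to1$, then $\theta^{m_n}(u)$ satisfies (5) for each $u\in(0,1)$.*

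## 4. Confidence bands

Let $\hat s_i$ and $\hat J_i$ be $s_i$ and $J_i$ evaluated at $\tilde\theta(U_i)$. Estimate $f\mathcal I$ and $f\mathcal J$ by

$$
\hat\Lambda(u)=\frac{\sum_iK_h(U_i-u)\hat s_i\hat s_i^\top}{n\int_{\mathcal T_u}K},\qquad\hat\Lambda_J(u)=\frac{\sum_iK_h(U_i-u)\hat J_i}{n\int_{\mathcal T_u}K}.
$$

Substitute $\hat R=\mathrm{Id}-\hat\Lambda_J^{-1}\hat\Lambda$ in (2) to obtain $\hat{\mathcal K}$. Let $\mathbb B$ be a $p$-dimensional Brownian motion independent of the data, and set

$$
\hat G(u)=h^{1/2}\int_0^1\hat{\mathcal K}(u,v)\hat\Lambda^{-1/2}(u)\,d\mathbb B(v).
$$

Fix a coordinate $j$, and let $\hat\sigma_j^2(u)$ be the conditional variance of $\hat G_j(u)$ given the data. Let $\hat c$ be the conditional $(1-\alpha)$-quantile of $\max_{u\in\mathcal G}|\hat G_j(u)|/\hat\sigma_j(u)$, where $\mathcal G=\{0,1/n,\dots,1\}$. Computing $\hat c$ requires no refitting.

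**Theorem 5.** *Under the assumptions of Theorem 1, if $nh^5\log n\to0$, then*

$$
P\Big\{|\tilde\theta_j(u)-\theta_j(u)|\le\hat c\,\hat\sigma_j(u)/\sqrt{nh}\ \text{ for all }u\in[0,1]\Big\}\to1-\alpha .
$$

## 5. Discussion

Sharing the E-step keeps the labels consistent, but it also changes the estimator. There are two valid ways to proceed. One can keep the EM output and use Theorems 2 and 5. Alternatively, one can add a Newton step and use (1). The Newton step also removes the leading-order transfer of bias from the gate to the experts.

Some questions remain. We prove the results at the boundary only for the Epanechnikov kernel. They would follow for any other kernel in (A5) whose smoother satisfies $\|S^k\|=O(k)$ uniformly in $h$, but we have not established this bound in general. Convergence is shown from a fixed neighbourhood of the truth and from the start in Theorem 3(c), not from arbitrary starts. We take $C$ as known, the bandwidth as nonrandom and the index as continuously distributed. We do not treat the generalized likelihood ratio test.

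## Supplementary Material

### S1. Regularity conditions

The conditions below are stated independently of those in the supplement of Zhao et al. (2026).

**(A1)** The density $f$ is Lipschitz and positive on $[0,1]$. The conditional law of $O$ given $U=u$ is continuous in $u$ in total variation. The set $\Theta$ is compact, convex and invariant under relabelling. The curve $\theta$ is $C^2$ and takes values in the interior of $\Theta$.

**(A2)** Each $\ell_c$ is $C^3$ in $\vartheta$. On $\Theta$, it and its first three derivatives are bounded by $F(O)\ge1$, where $\sup_uE(F^{3q}\mid U=u)<\infty$ for some $q>2$. The densities $e^{\ell_c}$ may be differentiated twice under the integral sign.

**(A3)** The matrices $\mathcal I$ and $\mathcal J$ are Lipschitz in $u$, and $\mathcal I(u)$ is positive definite for every $u$.

**(A4)** Given $U=u$, we have $\ell_c(\vartheta)=\ell_c(\theta(u))$ almost surely for all $c$ only if $\vartheta=\theta(u)$. We have $\ell(\vartheta)=\ell(\theta(u))$ almost surely only if $\vartheta$ is a relabelling of $\theta(u)$.

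**(A5)** The kernel $K$ is a symmetric density supported on $[-1,1]$. It is Lipschitz on $\mathbb R$ and its derivative has bounded variation. The bandwidth satisfies $h\to0$ and $n^{1-2/q}h/\log n\to\infty$.

For Gaussian, Poisson, binomial and negative-binomial experts with the usual links, bounded covariates and dispersions bounded away from zero, (A2) holds for every $q$. Every $h=n^{-b}$ with $0<b<1$ is then allowed.

Throughout, $h\le1/2$, and $B$ denotes a nonrandom constant that may change from line to line. Bounds written $O(\cdot)$ have nonrandom constants and hold uniformly in $u$ on events whose probability tends to one. We put $\|g\|_h=\|g\|+h\,\mathrm{Lip}(g)$.

The matrices $N_u$ are uniformly positive definite. Hence $|W|\le B/h$, $\|Sg\|_h\le B\|g\|$, and $S$ reproduces linear functions. Since $\mathcal J^{1/2}R\mathcal J^{-1/2}$ is symmetric,

$$
|R(u)^k|\le B\bar\rho^{\,k},\qquad|R(u)^k-R(v)^k|\le Bk\bar\rho^{\,k}|u-v| . \tag{6}
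$$

### S2. Stability of the iterated smoother

Near the boundary $S$ has negative weights, so $\|S\|>1$. The obvious bound on $\|S^k\|$ is then exponential, and using it would restrict $\bar\rho$. The following lemma removes that restriction.

**Lemma 1.** *For the Epanechnikov kernel, $\|(Sg)''\|\le\|g''\|$ for every real function $g$ with a Lipschitz derivative. Consequently $\|S^k\|\le Bk$ for all $k\ge1$, uniformly in $h$.*

*Proof.* Rescale so that $h=1$ and the interval is $[0,N]$ with $N\ge2$. The functions $t^jK(t)$ have derivatives of bounded variation. So for every bounded measurable $g$, the function $Sg$ has a Lipschitz derivative and $\|(Sg)''\|\le B\|g\|$.

Given the first assertion, this yields $\|(S^kg)''\|\le B\|g\|$ for all $k\ge1$. Because $S$ reproduces linear functions, $\|S^{k+1}g-S^kg\|\le B\|(S^kg)''\|\le B\|g\|$. Summing over $k$ proves the second assertion.

For the first assertion, note that $(Sg)''=K*g''$ on $(1,N-1)$. By symmetry it remains to treat $u\in(0,1)$. Put

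$$
L=1+u,\qquad y=2-L,\qquad\Delta=3L^2-24L+40=4+12y+3y^2 .
$$

In the variable $d=L-v$, the weight is proportional to $d(2-d)$. Solving the two normal equations gives $W(u,L-d)=d(2-d)(c_0+c_1d)$, where

$$
c_0=\frac{12(-12L^2+45L-40)}{L^3\Delta},\qquad c_1=\frac{180y^2}{L^4\Delta}.
$$

In particular,

$$
k_0:=W(u,0)=\frac{12}{L^2}-\frac{39}{5L}+\frac{9(2+7y)}{5\Delta}.
$$

Taylor's formula gives $Sg(u)=g(0)+g'(0)u+\int_0^LG(L,t)g''(t)\,dt$, where, with $e=L-t$,

$$
G(L,t)=\int_t^L(v-t)W(u,v)\,dv=c_0\Big(\frac{e^3}3-\frac{e^4}{12}\Big)+c_1\Big(\frac{e^4}6-\frac{e^5}{20}\Big).
$$

Both $G$ and $\partial_LG$ vanish at $t=L$. Hence $(Sg)''(u)=\int_0^L\Gamma(t)g''(t)\,dt$ with $\Gamma=\partial_L^2G$. We must show that $\int_0^L|\Gamma|\le1$.

Let primes denote derivatives in $L$. The function $\Gamma$ is a polynomial of degree at most five in $e$. It equals $2c_0e+O(e^2)$ near $e=0$, and its coefficient of $e^5$ is $-c_1''/20$. Reproduction of linear functions gives $G=u-t+\frac12k_0t^2+O(t^3)$, so $\Gamma=\frac12k_0''t^2+O(t^3)$ near $t=0$. With $e=Lx$, these facts determine

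$$
L\Gamma=x(1-x)^2\{b_0(1-x)+b_1x+b_2x(1-x)\},
$$

where

$$
\begin{aligned}
b_0&=2L^2c_0=18-\frac{24}L-\frac{54y^2}\Delta,\\
b_1&=\tfrac12L^3k_0''=\frac{36}L-\frac{39}5-\epsilon,\qquad\epsilon=\frac{81}5\Big(\frac L\Delta\Big)^3(8+4y-6y^2-7y^3),\\
b_2&=\tfrac1{20}L^6c_1''=\frac{9(128+384y+2112y^2+3456y^3+2808y^4+1080y^5+180y^6)}{\Delta^3}.
\end{aligned}
$$

We bound these coefficients for $0\le y\le1$.

- We have $b_2\ge0$ and $18-b_2=54y(128+272y+288y^2-72y^4-21y^5)/\Delta^3\ge0$.
- Since $\Delta\ge18y^2$, we have $0\le54y^2/\Delta\le3$.
- Since $(\Delta/L)^3\ge(2+6y)^3\ge8+4y$, we have $\epsilon\le16.2$.
- The cubic in $\epsilon$ is positive for $y\le\frac12$. For $y\ge\frac12$ it is at least $-1$, and $\Delta/L>7$. Thus $\epsilon\ge-0.05$.

Now $1/L$ is a convex combination of $1$ and $\frac12$. It follows that $(b_0,b_1)$ lies in the convex hull of the eight points

$$
\{3,6\}\times\{-6,\,10.25\}\ \cup\ \{-9,-6\}\times\{12,\,28.25\}.
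$$

Consider the convex function $\Phi(b_0,b_1)=\int_0^1x(1-x)^2|b_0(1-x)+b_1x|\,dx$. At the first four points, $\Phi\le|b_0|/20+|b_1|/30<0.65$.

At the other four, put $x_0=|b_0|/(b_1-b_0)$. Bounding $(1-x)^2$ by $1-x$ in the negative part of the integrand gives

$$
\Phi\le\frac{b_0}{20}+\frac{b_1}{30}+\frac{|b_0|\,x_0^2(2-x_0)}6 .
$$

At $(-9,12)$, $(-6,12)$, $(-9,28.25)$ and $(-6,28.25)$, the right side is below $0.39$, $0.29$, $0.65$ and $0.698$ respectively. Therefore

$$
\int_0^L|\Gamma|\le\Phi(b_0,b_1)+\frac{b_2}{60}\le0.7+0.3=1.\qquad\square
$$

This concerns powers of $S$. Powers of $\mathrm{Id}-S$, which arise in boosting, can be unstable for this kernel (Cornillon, Hengartner and Matzner-Løber, 2008).

### S3. The M-step

The first lemma uses the standard truncation method for kernel sums (Mack and Silverman, 1982).

**Lemma 2.** *Let $X_i=X(U_i,O_i)$ with $|X|\le BF^3$. With probability tending to one, every function $w$ that vanishes outside an interval of length $3h$ satisfies*

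$$
\Big|\frac1{nh}\sum_iw(U_i)X_i-\frac1h\int_0^1w(v)E(X\mid U=v)f(v)\,dv\Big|\le B\lambda_n\{\|w\|+\mathrm{TV}(w)\}.
$$

*Proof.* Monotone functions are mixtures of indicators of intervals, so it suffices to treat such indicators. We may assume $X\ge0$. Since $EX^q<\infty$, we have $\max_iX_i\le n^{1/q}$ with probability tending to one. Truncation at this level changes $E(X\mid U)$ by at most $Bn^{1/q-1}\le B\lambda_n$.

Take an interval of length at most $4h$ with endpoints in $n^{-1}\mathbb Z$. The truncated sum over it has variance at most $Bnh$, and $n^{1/q}\lambda_n\to0$ by (A5). By Bernstein's inequality, a deviation of $B'nh\lambda_n$ has probability at most $n^{-3}$ when $B'$ is large. A union bound covers all such intervals. Any other interval lies between two of them whose expected sums differ by $O(1)$. $\square$

Define $\mathbf a_u=(\theta(u),h\theta'(u))$ and

$$
\xi(u)=\frac1n\sum_iW(u,U_i)s_i,\qquad\zeta=S\theta-\theta+(f\mathcal J)^{-1}\xi,
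$$

$$
\hat Ag(u)=(f\mathcal J)^{-1}(u)\,\frac1n\sum_iW(u,U_i)M_i\,g(U_i),\qquad Ag(u)=R(u)\,Sg(u).
$$

By (A5), the function $h\{W(u,\cdot)-W(u',\cdot)\}$ has supremum and total variation at most $B|u-u'|/h$. Lemma 2 therefore gives $\|\xi\|_h=O(\lambda_n)$. Writing

$$
S\theta(u)-\theta(u)=\int W(u,v)\{\theta(v)-\theta(u)-\theta'(u)(v-u)\}\,dv
$$

shows that $\|S\theta-\theta\|_h=O(h^2)$. Applying Lemma 2 also to $F^3$ and to the entries of $M_i$, we obtain

$$
\|\zeta\|_h\le Br_n,\qquad\|\hat Ag\|_h\le B\|g\|,\qquad\|(\hat A-A)g\|\le B\omega_n\|g\|_h . \tag{7}
$$

**Lemma 3.** *There is $\eta_0>0$ such that the following hold with probability tending to one. For all $u$ and all $\|g-\theta\|\le\eta_0$, the function $Q_u(\cdot\mid g)$ has a unique maximizer $\mathbf a(u;g)$, and*

$$
|\mathbf a(u;g)-\mathbf a_u|\le B(r_n+\|g-\theta\|), \tag{8}
$$

$$
\|\mathcal M\theta-\theta-\zeta\|\le Br_n\omega_n . \tag{9}
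$$

*If $g$ and $\bar g$ are within $\eta\le\eta_0$ of $\theta$, then*

$$
\|\mathcal Mg-\mathcal M\bar g-\hat A(g-\bar g)\|\le B(\eta+\omega_n)\|g-\bar g\| . \tag{10}
$$

*Proof.* **Localization.** The function $\bar Q(\vartheta,u)=E\{Q(\vartheta\mid\theta(u);O)\mid U=u\}$ is continuous. By the Kullback–Leibler inequality and (A4), it is maximized over $\vartheta$ only at $\theta(u)$.

Fix a finite $\varepsilon$-net of $\Theta$. Slopes in $\Theta_u$ are bounded, so $\mathcal T_u$ splits into $O(1/\varepsilon)$ intervals on each of which $\mathbf a(t)$ stays within $2\varepsilon$ of one net point. Apply Lemma 2 to the finitely many net points and then let $\varepsilon\to0$. This gives

$$
\sup_{u,\ \mathbf a\in\Theta_u}\Big|Q_u(\mathbf a\mid\theta)-f(u)\int_{\mathcal T_u}K(t)\bar Q(\mathbf a(t),u)\,dt\Big|\xrightarrow{P}0 .
$$

Consider triples $(u,\mathcal T,\mathbf a)$ in which $\mathcal T\subset[-1,1]$ is an interval containing $[0,1]$ or $[-1,0]$, and $\mathbf a(\mathcal T)\subset\Theta$. They form a compact set. On this set, $\int_{\mathcal T}K\{\bar Q(\theta(u),u)-\bar Q(\mathbf a(t),u)\}\,dt$ is continuous and nonnegative, and it vanishes only at $\mathbf a=(\theta(u),0)$.

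Moreover $|Q_u(\mathbf a\mid g)-Q_u(\mathbf a\mid\theta)|\le B\|g-\theta\|$. So for any fixed radius, a small enough $\eta_0$ places every maximizer within that radius of $\mathbf a_u$.

**Concavity.** Put $\psi(\vartheta,\vartheta')=\sum_c\gamma_c(\vartheta')\nabla\ell_c(\vartheta)$. Its first and second derivatives are bounded by $BF^3$. At $\vartheta=\vartheta'=\theta(U_i)$ we have $\psi=s_i$, $\partial_\vartheta\psi=-J_i$ and $\partial_{\vartheta'}\psi=M_i$. The gradient of $Q_u$ is

$$
\Psi_u(\mathbf a,g)=\frac1n\sum_iK_h(U_i-u)\,\mathsf p(t_i)\otimes\psi(\mathbf a(t_i),g(U_i);O_i).
$$

With $H_u=N_u\otimes(f\mathcal J)(u)$, Lemma 2 gives

$$
-\nabla_{\mathbf a}\Psi_u(\mathbf a,g)=H_u+O(|\mathbf a-\mathbf a_u|+\|g-\theta\|+\omega_n). \tag{11}
$$

Thus $Q_u$ is uniformly strongly concave on a fixed ball around $\mathbf a_u$ inside $\Theta_u$. The maximizer is therefore unique and solves $\Psi_u=0$.

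**Expansion.** Let $d_u(t)=\theta(u+ht)-\mathbf a_u(t)$. Its supremum and total variation on $\mathcal T_u$ are $O(h^2)$. Taylor's formula gives

$$
\psi(\mathbf a_u(t_i),\theta(U_i))=s_i+J_id_u(t_i)+O(F^3h^4).
$$

By Lemma 2,

$$
\Psi_u(\mathbf a_u,\theta)=\frac1n\sum_iK_h(U_i-u)\mathsf p(t_i)\otimes s_i+\int_{\mathcal T_u}K\,\mathsf p\otimes\{(f\mathcal J)(u)d_u\}\,dt+O(h^2\omega_n).
$$

This is $O(r_n)$. Hence $|\Psi_u(\mathbf a_u,g)|\le B(r_n+\|g-\theta\|)$, and strong concavity gives (8). By (8) and (11),

$$
\mathbf a(u;\theta)-\mathbf a_u=H_u^{-1}\Psi_u(\mathbf a_u,\theta)+O(r_n\omega_n).
$$

The intercept block of this identity is (9).

Finally, integrate the derivative of $\Psi_u$ along the segment joining its two zeros $(\mathbf a(u;g),g)$ and $(\mathbf a(u;\bar g),\bar g)$. Using (8) and (11),

$$
\begin{aligned}
\{H_u+O(\eta+\omega_n)\}\{\mathbf a(u;g)-\mathbf a(u;\bar g)\}
&=\frac1n\sum_iK_h(U_i-u)\,\mathsf p(t_i)\otimes M_i(g-\bar g)(U_i)\\
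&\quad+O\{(\eta+\omega_n)\|g-\bar g\|\}.
\end{aligned}
$$

Inverting the matrix and taking the intercept block gives (10). $\square$

### S4. Proof of Theorem 1

**Contraction.** The operator $\hat A-A$ is small only on Lipschitz functions, but $\hat A$ maps bounded functions to Lipschitz ones. This is the device of collectively compact approximation (Anselone, 1971). For fixed $l$, (7) gives

$$
\|\hat A^{l+1}-A^l\hat A\|\le\sum_{k=0}^{l-1}\|A^k(\hat A-A)\hat A^{l-k}\|\le B_l\,\omega_n .
$$

Since $R$ is Lipschitz and $W$ has range $h$, we have $\|A^l-R^lS^l\|\le B_lh$. Lemma 1 and (6) now yield

$$
\|\hat A^{l+1}\|\le Bl\bar\rho^{\,l}+B_l\,\omega_n ,
$$

where $B$ does not depend on $l$.

Choose $\kappa_1\in(\bar\rho,\kappa)$, and then $l$ such that $\|\hat A^{l+1}\|\le\kappa_1^{l+1}$ for large $n$. On bounded functions define

$$
\|g\|_*=\sum_{k=0}^l\kappa_1^{-k}\|\hat A^kg\| .
$$

Then $\|g\|\le\|g\|_*\le B_*\|g\|$ for a nonrandom $B_*$, and $\|\hat Ag\|_*\le\kappa_1\|g\|_*$.

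By (10), $\mathcal M$ is $\kappa$-Lipschitz in $\|\cdot\|_*$ on the ball $\{\|g-\theta\|_*\le\eta_1\}$, for a small fixed $\eta_1$. By (7) and (9), $\|\mathcal M\theta-\theta\|_*=O(r_n)$, so $\mathcal M$ maps this ball into itself. Banach's fixed point theorem gives (a) and (b) with $\eta=\eta_1/B_*$. It also shows that every $g$ in the ball satisfies

$$
\|\tilde\theta-g\|\le B\|\mathcal Mg-g\| . \tag{12}
$$

**Expansion.** Define $\mathcal Rg(u)=\sum_{k\ge0}R(u)^kS^kg(u)$. Lemma 1 and (6) give $\|\mathcal Rg\|_h\le B\|g\|_h$. In the identity

$$
A\mathcal Rg(u)=\sum_{k\ge0}R(u)\int W(u,v)R(v)^kS^kg(v)\,dv ,
$$

replacing $R(v)$ by $R(u)$ costs at most $Bh\sum_kk^2\bar\rho^{\,k}\|g\|$. Hence $A\mathcal Rg=\mathcal Rg-g+O(h\|g\|)$.

Take $g_0=\theta+\mathcal R\zeta$, so that $\|g_0-\theta\|_h=O(r_n)$. By (7), (9) and (10),

$$
\mathcal Mg_0-g_0=\zeta+A\mathcal R\zeta-\mathcal R\zeta+O(r_n\omega_n)=O(r_n\omega_n).
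$$

Then (12) gives

$$
\tilde\theta=\theta+\mathcal R\zeta+O(r_n\omega_n). \tag{13}
$$

It remains to evaluate the right side. Rearranging the series gives

$$
\theta(u)+\mathcal R(S\theta-\theta)(u)=\int_0^1\mathcal K(u,v)\theta(v)\,dv .
$$

The kernel $W_k$ has range $kh$. Therefore

$$
S^k\{(f\mathcal J)^{-1}\xi\}(u)=(f\mathcal J)^{-1}(u)\,S^k\xi(u)+O(k^2h\lambda_n).
$$

Finally, $S^k\xi(u)=n^{-1}\sum_iW_{k+1}(u,U_i)s_i$ and $(f\mathcal J)^{-1}=(\mathrm{Id}-R)\Lambda^{-1}$. Multiplying by $R(u)^k$ and summing over $k$ proves (3). $\square$

### S5. Proofs of Theorem 2 and Corollary 1

We have $W_{k+1}(\cdot,v)=S^kW(\cdot,v)$. By Lemma 1, this function is bounded by $B(k+1)/h$ and has Lipschitz constant at most $B(k+1)/h^2$. It vanishes when $|u-v|>(k+1)h$. Since $S$ reproduces linear functions, we obtain

$$
|\mathcal K(u,v)|\le\frac Bh\,\kappa^{|u-v|/h},\qquad\int\mathcal K(u,v)\,dv=\mathrm{Id},\qquad\int\mathcal K(u,v)(v-u)\,dv=0 . \tag{14}
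$$

Taylor's formula now gives $\int\mathcal K\theta=\theta+\frac{h^2}2D_h\theta''+o(h^2)$, uniformly in $u$.

The matrix $V_h$ is bounded by (14). For a lower bound, fix $l$ so large that $\int_{|v-u|\le lh}\mathbf e^\top\mathcal K\mathbf e\,dv\ge\frac12$ for all unit vectors $\mathbf e$. The Cauchy–Schwarz inequality gives $h\int|\mathcal K^\top\mathbf e|^2dv\ge1/(8l)$.

Put

$$
Z(u)=(h/n)^{1/2}\sum_i\mathcal K(u,U_i)\Lambda^{-1}(u)s_i .
$$

Its summands are independent and centred. By (14), its covariance is $V_h(u)+O(h)$, and the third absolute moments of the summands add up to $O((nh)^{-1/2})$. Lyapunov's theorem therefore applies along any sequence $u_n$.

For the remainder, (A5) gives $\lambda_n^2=o((nh)^{-1/2})$. Also $h\lambda_n\le\varepsilon h^2+\lambda_n^2/\varepsilon$ for every $\varepsilon>0$. Hence $r_n\omega_n=o(h^2+(nh)^{-1/2})$, which proves (4).

Now fix $u\in(0,1)$. For each $k$, we have $hW_{k+1}(u,u+ht)=K^{*(k+1)}(t)$ once $h$ is small. By dominated convergence,

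$$
D_h(u)\to v_2(\mathrm{Id}-R)\sum_k(k+1)R^k=v_2(\mathrm{Id}-R)^{-1}=v_2\,\mathcal I^{-1}\mathcal J .
$$

Similarly, $h\mathcal K(u,u+ht)\mathbf e_j\to K_{\rho_j}(t)\mathbf e_j$. Since $\mathcal I^{-1}=\sum_j\mathbf e_j\mathbf e_j^\top$, it follows that $V_h(u)\to V(u)$. This proves (5).

For the corollary, let $\widehat K$ be the Fourier transform of $K$. Plancherel's identity gives

$$
\tau(\rho)=\frac1{2\pi}\int\widehat K(\nu)^2\Big\{\frac{1-\rho}{1-\rho\widehat K(\nu)}\Big\}^2d\nu .
$$

For $\nu\ne0$ we have $\widehat K(\nu)<1$, so the expression in braces decreases strictly from $1$ to $0$. The remaining claims follow because $R(u)\ne0$. $\square$

### S6. Proof of Theorem 3

Let $\Pi$ be a relabelling with $\Pi\theta(u)=\theta(u)$. Differentiating $\ell(\Pi\vartheta)=\ell(\vartheta)$ at $\theta(u)$ gives $\mathcal I(u)\Pi=\mathcal I(u)$, so $\Pi=\mathrm{Id}$. By compactness, the $C!$ relabellings of $\theta(u)$ are separated uniformly in $u$.

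(a) Repeat the proof of Lemma 3 with $\ell(\vartheta)$ in place of $Q(\vartheta\mid\vartheta')$. Then $J_i$ becomes $-\nabla^2\ell$ and $\mathcal J$ becomes $\mathcal I$.

In the localization step, (A4) shows that the population discrepancy vanishes only if $\mathbf a(t)$ lies among the relabellings of $\theta(u)$ for a set of $t$ of positive measure. This forces $\mathbf a=(\Pi\theta(u),0)$ for some $\Pi$. So every maximizer has a relabelling near $\mathbf a_u$, where $\ell_{n,u}$ is strongly concave. The maximizers are therefore the relabellings of a single point $\hat{\mathbf a}(u)=\mathbf a_u+O(r_n)$.

The analogue of (9) is the stated expansion. The kernel $W\,\mathrm{Id}$ satisfies (14), so the argument of Section S5 gives the limit laws.

(b) By (8) and Theorem 1(a), the starting point is within $O(r_n)$ of $\hat{\mathbf a}(u)$. Near $\mathbf a_u$, the Hessian of $\ell_{n,u}$ is Lipschitz and has a bounded inverse. One Newton step therefore leaves an error $O(r_n^2)$.

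(c) Apply (a) with bandwidth $h_0$. Uniformly over the grid, each intercept is within $o(1)$ of a relabelling of the true value. True values at adjacent grid points differ by $O(h_0)$, while distinct relabellings are uniformly separated. Matching to the nearest relabelling thus selects the same $\Pi$ at every grid point, and $\|\theta^0-\Pi\theta\|\to0$ in probability. The curve $\Pi\theta$ satisfies the same conditions as $\theta$. $\square$

### S7. Proof of Theorem 4, and interpolation

Let $\mathrm{dist}(u)=\min(u,1-u)$. Let $\chi$ be the piecewise linear function equal to $0$ where $\mathrm{dist}\le h$ and to $1$ where $\mathrm{dist}\ge2h$. Define

$$
\mathcal M^\circ g=\theta+\chi(\mathcal Mg-\theta).
$$

The bounds (7), (9) and (10) hold for $\mathcal M^\circ$ with $\chi\zeta$, $\chi\hat A$ and $\chi S$ in place of $\zeta$, $\hat A$ and $S$. Wherever $\chi>0$, we have $W(u,v)=K_h(v-u)\ge0$. Hence $\|(\chi S)^k\|\le1$, and this bound replaces Lemma 1.

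The argument of Section S4, up to (13), shows that the iterates $\theta^{\circ m}$ of $\mathcal M^\circ$ from $\theta^0$ satisfy

$$
\theta^{\circ m}=\theta+\sum_{k\ge0}R^k(\chi S)^k(\chi\zeta)+O(r_n\omega_n+\kappa^m).
$$

One iteration at $u$ uses only values within distance $h$ of $u$. By induction, $\theta^m(u)=\theta^{\circ m}(u)$ whenever $\mathrm{dist}(u)\ge(m+2)h$. At such points, $(\chi S)^k(\chi\zeta)(u)=S^k\zeta(u)$ and $W_{k+1}(u,v)=K_h^{*(k+1)}(v-u)$ for $k\le m$. The terms with $k>m$ contribute $O(\kappa^m)$.

Take $m=m_n$. Then $\kappa^{m_n}$ is smaller than every power of $1/n$, and any fixed $u\in(0,1)$ eventually satisfies the distance condition. The last part of Section S4 and the argument of Section S5, applied to the series truncated at $m_n$, give (5). $\square$

For interpolation, let $\mathcal L$ denote linear interpolation on a grid that contains $0$ and $1$ and has mesh $\mu\le h$. Then

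$$
\|\mathcal L\|\le1,\qquad\|\mathcal Lg-g\|\le(\mu/h)\|g\|_h,\qquad\|\mathcal L\theta-\theta\|\le B\mu^2 .
$$

By (7), the bounds (9) and (10) hold for $\mathcal L\mathcal M$ with $\omega_n+\mu/h$ in place of $\omega_n$. If $\mu=o(h/\log n)$, Theorem 1 follows with this replacement. The additional remainder $r_n\mu/h$ is negligible in Theorems 2 and 5.

### S8. Proof of Theorem 5

We use three results of Chernozhukov, Chetverikov and Kato, for vectors of dimension $d$.

**(i) Central limit theorem** (2017, Proposition 2.1). Let $X_i$ be independent, identically distributed and centred, with coordinate variances bounded below. Suppose $E|X_{ik}|^{2+l}\le B_n^l$ for $l=1,2$, and $E(\max_k|X_{ik}|/B_n)^a\le2$. Then $n^{-1/2}\sum_iX_i$ and its Gaussian analogue assign probabilities to rectangles that differ by at most a constant times

$$
\{B_n^2\log^7(dn)/n\}^{1/6}+\{B_n^2\log^3(dn)/n^{1-2/a}\}^{1/3}.
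$$

**(ii) Gaussian comparison** (2015, Theorem 2). Suppose two centred Gaussian vectors have covariance entries differing by at most $\varepsilon$, and one has unit variances. Then their maxima are within Kolmogorov distance $B\varepsilon^{1/3}\{1\vee\log(d/\varepsilon)\}^{2/3}$.

**(iii) Anti-concentration** (2015, Theorem 3). The maximum of a centred Gaussian vector with unit variances falls in an interval of length $\varepsilon$ with probability at most $B\varepsilon\sqrt{\log d}$.

Statements (ii) and (iii) extend to maxima of absolute values by adjoining the negated coordinates.

The bandwidth conditions give $\omega_n\le n^{-b}$ for some $b>0$, and $r_n=O(\lambda_n)$. By Lemma 2 and Theorem 1(a), $\hat\Lambda$, $\hat\Lambda_J$ and $\hat R$ have uniform error $O(\omega_n)$. In the norm $|\mathcal J^{1/2}(u)\,\cdot\,|$, the matrix $\hat R(u)$ has operator norm at most $\bar\rho+B\omega_n$. Summing the series (2) then gives

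$$
|\hat{\mathcal K}(u,v)-\mathcal K(u,v)|\le B\omega_nh^{-1}\kappa^{|u-v|/h}.
$$

Let $G$ be defined as $\hat G$ but with $\mathcal K$ and $\Lambda$, and put $\sigma_j^2(u)=V_h(u)_{jj}$. By (14), the covariance functions of $Z$ and $G$, and the conditional covariance function of $\hat G$, differ uniformly by $O(\omega_n)$. In particular $\hat\sigma_j/\sigma_j=1+O(\omega_n)$.

The function $\sigma_j$ has Lipschitz constant $O(1/h)$. By (13) and $\|\mathcal R\zeta\|_h=O(r_n)$, the error $\tilde\theta-\theta$ oscillates by $O(r_n\omega_n)$ between adjacent points of $\mathcal G$. Combining these facts with (3),

$$
\sup_{u\in[0,1]}\frac{\sqrt{nh}\,|\tilde\theta_j(u)-\theta_j(u)|}{\hat\sigma_j(u)}=\max_{u\in\mathcal G}\frac{|Z_j(u)|}{\sigma_j(u)}+O\big(\sqrt{nh^5}+\omega_n\sqrt{\log n}\big). \tag{15}
$$

The error term is $o(1/\sqrt{\log n})$.

Apply (i) to the maximum in (15), with $d=n+1$, $B_n=Bh^{-1/2}$ and $a=3q$. Its moment conditions follow from (14) and (A2), and its bound tends to zero by (A5). Together with (ii), this shows that the maximum has the same law, up to $o(1)$ in Kolmogorov distance, as $\max_{\mathcal G}|G_j|/\sigma_j$. By (iii), the error term in (15) does not affect this conclusion.

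By (ii) again, the conditional law that defines $\hat c$ is within $o_p(1)$ of the same continuous law. Hence, for any $\varepsilon>0$, $\hat c$ lies between its $(1-\alpha-\varepsilon)$- and $(1-\alpha+\varepsilon)$-quantiles with probability tending to one. The coverage therefore tends to $1-\alpha$. $\square$
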